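\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate[1]{label=(\roman*),font=\normalfont}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ttT}{\mathtt T}
\newcommand{\p}{\mathsf p}
\newcommand{\bW}{\overline W}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The limit law of the height of weighted recursive and\\ affine preferential attachment trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a weighted recursive tree, every new vertex picks its parent with probability proportional to a prescribed weight. We show that if the total weight grows polynomially and each new weight is a polynomially small fraction of it, then the height is asymptotically a deterministic sequence plus a randomly shifted Gumbel variable, rounded to an integer. No moment or regularity condition is needed. The same holds for affine preferential attachment trees with fitnesses.

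Under a mild moment condition we compute the parameter of the Gumbel law. For regular weights we also identify the centring up to $o(1)$, and we identify the shift as the limit of a derivative martingale. Examples show that both identifications can fail without the corresponding assumption. This answers a question of Pain and S\'enizergues.
\end{abstract}

\section{Introduction}

The height of the uniform recursive tree on $n$ vertices is equivalent to $e\log n$, see Pittel \cite{Pit}, and its second order term was found by Addario-Berry and Ford \cite{ABF}. The weighted recursive tree (WRT) of Borovkov and Vatutin \cite{BV} is an inhomogeneous version of this model. S\'enizergues \cite{Sen} described its profile and the first order of its height when the weights behave like a power of $n$. He also showed that affine preferential attachment trees (PAT) are WRT's with random weights. Under a second moment condition, Pain and S\'enizergues \cite{PS1} then located the height up to a tight error, and they asked whether it converges in distribution after centring. Sub-polynomial weights, which behave differently, are treated in \cite{PS2}.

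To our knowledge, the asymptotic law of the height is only available for models with a branching structure. For binary search trees and uniform recursive trees, see Drmota \cite{Drm1,Drm2} and Corre \cite{Cor}. Whenever the tree embeds in a Crump--Mode--Jagers process, one can also appeal to A\"id\'ekon's theorem \cite{Aid} on branching random walks. As explained in \cite[Section~1.4]{PS1}, a general WRT has no such embedding.

In this paper we obtain the asymptotic law of the height under an assumption that is weaker than those used for the height in \cite{Sen} and in \cite{PS1}. This strengthens the part of the main theorem of \cite{Sen} that concerns the height. We do not revisit the part that concerns the profile.

At this level of generality there is no universal formula for the centring, so we avoid the usual barrier estimates. We compare the tree with a deterministic recursion of Fisher--KPP type, and we use the fact that step functions produce the steepest solutions of this recursion. The steepness argument goes back to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. It was applied to branching random walks with log-concave steps by Bachmann \cite{Bac}, and to heterogeneous equations by Ducrot, Giletti and Matano \cite{DGM} and by Nadin \cite{Nad}, from whom we borrow the term \emph{critical wave}. The martingales that we attach to waves are modelled on those of \cite{LS,BK}. The new steps are a comparison between the tree and the recursion that is uniform in the data, a Harnack inequality, and a proof that all critical waves produce the same random variable up to a constant factor.

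\subsection{The two models and the assumptions}

\paragraph{Definitions.}
Let $(w_n)_{n\ge1}$ be non-negative, with $w_1>0$, and let $W_n=w_1+\dots+w_n$. The tree $\ttT_1$ consists of a root $u_1$. We obtain $\ttT_{n+1}$ from $\ttT_n$ by attaching $u_{n+1}$ to $u_k$ with probability $w_k/W_n$, independently of the past. We write $h_i$ for the height of $u_i$ and $H_n=\max_{i\le n}h_i$ for the height of $\ttT_n$.

In the PAT with fitnesses $a_1>-1$ and $a_2,a_3,\ldots\ge0$, the parent $u_k$ is instead chosen proportionally to $a_k$ plus its current number of children. We set $A_n=a_1+\dots+a_n$.

To cover both models, we allow random weights $(\mathsf w_n)$, with partial sums $(\mathsf W_n)$, and we grow the tree conditionally on them. We always suppose that
\[
\text{the ratios }\quad \p_n:=\mathsf w_n/\mathsf W_n\in[0,1),\quad n\ge2,\quad\text{ are independent.}
\]
Deterministic weights are a special case. By \cite[Theorem~1]{Sen}, the PAT is the case where $\p_n$ has distribution $\mathrm{Beta}(a_n,A_{n-1}+n-1)$, with $\p_n=0$ if $a_n=0$. We write
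\[
p_n=\E[\p_n],\qquad \sigma_n=\E[\p_n^2],\qquad t_n=\sum_{i=2}^np_i .
\]

\paragraph{Earlier results.}
For $\gamma>0$, let $f_\gamma(z)=1+\gamma(e^z-1-ze^z)$ and let $\theta=\theta(\gamma)$ be its positive zero, denoted by $z_+$ in \cite{Sen}. Set
\[
v=\gamma e^\theta,\qquad b_n=v\log n-\frac3{2\theta}\log\log n,\qquad\text{and note that}\quad \theta v=1+\gamma(e^\theta-1).
\]
Deterministic weights satisfy $(\square_\gamma)$ if $W_n=\mathrm{cst}\cdot n^\gamma(1+O(n^{-\epsilon}))$ for some $\epsilon>0$. They satisfy $(\square^p_\gamma)$, for some $p\in(1,2]$, if in addition $\sum_{i=n}^{2n}w_i^p\le n^{1+(\gamma-1)p+o(1)}$. Under $(\square_\gamma^p)$ we have $H_n/\log n\to v$ almost surely \cite[Theorem~5]{Sen}. By \cite[Theorem~1.1]{PS1},
\begin{equation}\label{eq:PS}
(\square_\gamma)\ \text{ and }\ \sum_{i\ge n}(w_i/W_i)^2=O(1/n)\quad\Longrightarrow\quad (H_n-b_n)_{n\geq 2}\text{ is tight.}
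\end{equation}

\paragraph{Assumptions on the weights.}
Our main assumption is
\begin{equation}\tag{$\mathrm P$}\label{P}
0<\liminf_{n\to\infty}\frac{t_n}{\log n}\le\limsup_{n\to\infty}\frac{t_n}{\log n}<\infty\qquad\text{and}\qquad\sum_nn^\alpha\sigma_n<\infty\ \text{ for some }\alpha>0 .
\end{equation}
For deterministic weights, it says that $\log W_n$ is of order $\log n$ and that $w_n/W_n=O(n^{-\epsilon})$ for some $\epsilon>0$. In particular it follows from $(\square_\gamma)$. It also holds for every PAT such that $A_n=cn+O(n^{1-\epsilon})$ with $c>0$, which is the assumption $(H_c)$ of \cite{Sen}.

Two stronger assumptions will serve to identify the parameters of the limit. The first one is implied by $(\square_\gamma^p)$:
\begin{equation}\tag{$\mathrm P_\gamma$}\label{Pg}
t_n\sim\gamma\log n\qquad\text{and}\qquad\sum_{i=n}^{2n}\E[\p_i^p]\le n^{1-p+o(1)}\ \text{ for some }p\in(1,2].
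\end{equation}
The second one is a regularity condition. It requires that for some $\alpha\in(0,1)$ and some random variable $V\ge0$ with $\E[V]=1$ and $\E[V^{1+\alpha}]<\infty$, uniformly in $x>0$,
\begin{equation}\tag{$\mathrm R_\gamma$}\label{R}
\sum_{i=2}^n\E\big[1-e^{-xi\p_i}\big]=n\,\Phi(x)+O\big(n^{1-\alpha}(x\wedge1)\big),\qquad\text{where }\Phi(x)=\E\big[1-e^{-\gamma Vx}\big].
\end{equation}
It holds for $w_n=n^{\gamma-1}$ and for periodic weights. It holds almost surely for i.i.d.\ weights with a moment of order $1+\epsilon$. It also holds for PAT's whose fitnesses are periodic, or i.i.d.\ with such a moment. These examples are checked in Section~\ref{sec:ex}.

\subsection{The law of the height}

\begin{theorem}\label{thm:main}
Assume \eqref{P}. There exist a constant $\vartheta\in(0,\infty)$, a deterministic sequence $(m_n)$ and a random variable $Z$ with values in $(0,\infty)$ such that, for every event $E$,
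\begin{equation}\label{eq:main}
\sup_{k\in\Z}\Big|\P\big(E\cap\{H_n\le k\}\big)-\E\Big[\one_E\exp\big(-Ze^{-\vartheta(k-m_n)}\big)\Big]\Big|\underset{n\to\infty}\longrightarrow0 .
\end{equation}
\end{theorem}

In particular $H_n-m_n$ is tight. Moreover, if $\mathsf G$ is a standard Gumbel variable independent of $Z$, then the total variation distance between the laws of $H_n$ and of $\lceil m_n+(\mathsf G+\log Z)/\vartheta\rceil$ tends to $0$. So $H_n-m_n$ converges in distribution along every subsequence on which $m_n$ converges modulo $1$.

\begin{theorem}\label{thm:theta}
Assume \eqref{Pg}. Then $\vartheta=\theta$ and $m_n\sim v\log n$, and $H_n/\log n\to v$ almost surely.
\end{theorem}

Under the assumptions of \eqref{eq:PS}, we therefore have \eqref{eq:main} with $\vartheta=\theta$ and $m_n=b_n+O(1)$. For regular weights the bounded term can be removed, and $Z$ can be described through the analogue of the derivative martingale,
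\[
D_n=n^{-\gamma(e^\theta-1)}\sum_{i=1}^n\frac{\mathsf w_i}{\mathsf W_n}\,(v\log n-h_i)_+\,e^{\theta h_i}.
\]

\begin{theorem}\label{thm:reg}
Assume \eqref{R}. Then $D_n$ converges in probability to a limit $D_\infty\in(0,\infty)$, and \eqref{eq:main} holds with
\[
\vartheta=\theta,\qquad m_n=\gamma e^\theta\log n-\frac3{2\theta}\log\log n,\qquad Z=\kappa_*D_\infty,
\]
where $\kappa_*>0$ depends only on $\gamma$ and on the law of $V$.
\end{theorem}

The next result explains why $\vartheta$ and $m_n$ are left implicit in Theorem~\ref{thm:main}. Its last point shows that, under the assumptions of \cite{PS1}, rounding is not the only obstruction to the convergence of $H_n-b_n$.

\begin{proposition}\label{prop:counter}
Each of the following occurs for some deterministic sequence of weights.
\begin{enumerate}
\item The condition $(\square_1)$ holds, but $\vartheta<1=\theta(1)$ and $\lim H_n/\log n<e$.
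\item The condition $(\square^2_1)$ holds, but $m_n\le e\log n-\sqrt{\log n}+O(1)$.
\item The weights are bounded and $W_n=n+O(1)$, but \eqref{eq:main} fails with $m_n=b_n$, whatever $Z$ and $\vartheta$ are.
\end{enumerate}
\end{proposition}

We do not have an explicit expression for $\vartheta$ under \eqref{P} alone, and we identify $Z$ with a multiple of $D_\infty$ only under \eqref{R}.

\subsection{Organisation of the paper}
Section~\ref{sec:add} collects estimates on the weighted profile. In Section~\ref{sec:rec} we introduce the recursion and compare it with the tree. In Section~\ref{sec:crit} we study its critical waves and prove Theorems~\ref{thm:main} and~\ref{thm:theta}. Section~\ref{sec:reg} proves Theorem~\ref{thm:reg}, and it is the first place where we use \cite{Aid}. Section~\ref{sec:ex} contains the examples and the proof of Proposition~\ref{prop:counter}. A discretisation estimate is deferred to Appendix~\ref{app}.

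\section{Additive martingales and the weighted profile}\label{sec:add}

In Sections~\ref{sec:add} to~\ref{sec:crit} we assume \eqref{P}. Then $p_n=O(n^{-\alpha/2})$ and $\sup_np_n<1$. The letter $C$ denotes constants that may change from line to line. Let $\cF_n$ be generated by $\ttT_1,\dots,\ttT_n$ and $\p_2,\dots,\p_n$. The weighted profile $\pi_n=\sum_{i\le n}(\mathsf w_i/\mathsf W_n)\delta_{h_i}$ satisfies
\begin{equation}\label{eq:dyn}
\pi_n=(1-\p_n)\pi_{n-1}+\p_n\delta_{h_n}.
\end{equation}
Conditionally on $\cF_{n-1}$, the variables $\p_n$ and $h_n-1$ are independent, and the second one has law $\pi_{n-1}$.

For a function $\varphi$ on $\Z$ we write $\pi_n(\varphi)$ for its integral and $\varphi^+=\varphi(\cdot+1)$ for its shift. We say that $\varphi:\Z\to[0,\infty)$ is \emph{$R$-tame} if $\varphi\le\varphi^+\le R\varphi$. The first two lemmas adapt arguments of \cite[Section~3.1]{Sen}.

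\begin{lemma}\label{lem:01}
If $(\varphi_n)$ are deterministic $R$-tame functions, then the events $\{\pi_n(\varphi_n)\to0\}$ and $\{\pi_n(\varphi_n)\to\infty\}$ have probability $0$ or $1$.
\end{lemma}
\begin{proof}
For $n\ge N$, define $\pi_n^{N}$ as $\pi_n$, with $h_i$ replaced by the distance from $u_i$ to $\ttT_N$. This process starts from $\delta_0$ and evolves as in \eqref{eq:dyn}, so it is independent of $\cF_N$. Since $\pi^N_n(\varphi_n)\le\pi_n(\varphi_n)\le R^N\pi_n^N(\varphi_n)$, both events are independent of $\cF_N$, for every $N$.
\end{proof}

For $z>0$ let
\[
C_n(z)=\prod_{i=2}^n\big(1+(e^z-1)p_i\big)=e^{(e^z-1)t_n+O(1)},\qquad M_n(z)=\frac{\pi_n(e^{z\,\cdot})}{C_n(z)} .
\]
By \eqref{eq:dyn}, $M_n(z)$ is a positive martingale of mean $1$. We call $z$ \emph{admissible} if its limit $M_\infty(z)$ is almost surely positive.

\begin{lemma}\label{lem:adm}
Every small enough $z>0$ is admissible. Under \eqref{Pg}, every $z\in(0,\theta)$ is admissible.
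\end{lemma}
\begin{proof}
We have
\[
C_n(z)\big(M_n(z)-M_{n-1}(z)\big)=\p_ne^{zh_n}-\big(\p_n+(e^z-1)p_n\big)\pi_{n-1}(e^{z\,\cdot}).
\]
For $q\in(1,2]$, set $J(q)=e^{qz}-1-q(e^z-1)$. Jensen's inequality gives
\[
\E|M_n(z)-M_{n-1}(z)|^q\le C\,\E[\p_n^q]\,\frac{C_{n-1}(qz)}{C_n(z)^q}\le C\,\E[\p_n^q]\,e^{J(q)t_n}.
\]
If this is summable, then $M_n(z)$ is bounded in $L^q$ by the von Bahr--Esseen inequality \cite{vBE}. Then $\E M_\infty(z)=1$, and $z$ is admissible by Lemma~\ref{lem:01}. Since $J(2)=(e^z-1)^2$, this applies with $q=2$ when $z$ is small.

Under \eqref{Pg}, H\"older's inequality gives $\sum_{i=n}^{2n}\E[\p_i^q]\le n^{1-q+o(1)}$ for $q\in(1,p]$. It is then enough to find such a $q$ with $\gamma J(q)-(q-1)<0$. This expression vanishes at $q=1$, and its derivative there is $-f_\gamma(z)$, which is negative for $z\in(0,\theta)$.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that all points of $(0,z_0)$ are admissible. Then, for $z\in(0,z_0)$, almost surely
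\[
\frac1{t_n}\log\pi_n\big([e^zt_n,\infty)\big)\longrightarrow-(ze^z-e^z+1).
\]
In particular $H_n\ge e^zt_n$ for all large $n$.
\end{lemma}
\begin{proof}
Almost surely, $t_n^{-1}\log\pi_n(e^{y\,\cdot})\to e^y-1$ for all rational $y\in(0,z_0)$, hence for all $y\in(0,z_0)$ by monotonicity. Markov's inequality gives the upper bound. For the lower bound, take $y\in(z,z_0)$ and a small $\epsilon>0$. By Chernoff's bound, the probability measure proportional to $e^{yh}\pi_n(\mathrm dh)$ concentrates on $\{|h/t_n-e^y|\le\epsilon\}$. So eventually
\[
\pi_n([e^zt_n,\infty))\ge\tfrac12\,\pi_n(e^{y\,\cdot})\,e^{-y(e^y+\epsilon)t_n}.
\]
Let $\epsilon\downarrow0$ and then $y\downarrow z$.
\end{proof}

In the other direction, $\E[e^{zh_i}]=e^zC_{i-1}(z)$ for $i\ge2$, so that
\begin{equation}\label{eq:first}
\E[e^{zH_n}]\le n\,e^{z+(e^z-1)t_n},\qquad\text{and in particular}\qquad\E[H_n]=O(\log n).
\end{equation}

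\section{A Fisher--KPP recursion for the tree}\label{sec:rec}

The goal of this section is to show that the law of $H_n$, given the first steps of the construction, is well approximated by the solution of a deterministic recursion. For $j\ge2$ let
\[
F_j(x)=\E[1-e^{-\p_jx}]\quad\text{for }x\in[0,\infty),\qquad F_j(\infty)=1 .
\]
On $[0,\infty)$ this function is concave and $F_j(x)\le p_jx$. For a non-decreasing $\varphi:\Z\to[0,\infty]$, set
\[
\cT_j\varphi(h)=(1-p_j)\varphi(h)+F_j(\varphi(h+1)),\qquad\cT_{j,n}=\cT_{j+1}\circ\dots\circ\cT_n .
\]
The operator $\cT_j$ is order preserving and commutes with the shift. By concavity,
\begin{equation}\label{eq:conc}
\cT_j(\lambda\varphi)\le\lambda\cT_j\varphi\ \text{ if }\lambda\ge1,\qquad\cT_j(\lambda\varphi)\ge\lambda\cT_j\varphi\ \text{ if }0<\lambda\le1 .
\end{equation}
It follows that $\cT_j$ preserves $R$-tame functions.

A \emph{solution} is a deterministic sequence of non-decreasing functions $g_j:\Z\to[0,\infty]$, indexed by an interval of integers, such that $g_{j-1}=\cT_jg_j$. We use the convention $0\cdot\infty=\infty$ for weights, so that $\pi_j(\varphi)=\infty$ as soon as $\varphi(h_i)=\infty$ for some $i\le j$, even if $\mathsf w_i=0$. The solution that describes the height is
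\[
g_j^{n,k}=\cT_{j,n}\big(\infty\cdot\one_{[k,\infty)}\big),\quad j\le n,
\]
where the terminal function is $0$ below $k$ and $\infty$ from $k$ on. Indeed, $e^{-\pi_n(g_n^{n,k})}=\one_{\{H_n<k\}}$.

\begin{proposition}\label{prop:comp}
There is a sequence $\varepsilon_N\to0$ such that, for all $n\ge N$ and every solution $(g_j)_{N\le j\le n}$,
\[
\E\Big|\E\big[e^{-\pi_n(g_n)}\,\big|\,\cF_N\big]-e^{-\pi_N(g_N)}\Big|\le\varepsilon_N .
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:comp}}
For a solution $g$, we write
\[
Y_j=\pi_j(g_j),\qquad y_j=\pi_{j-1}(g_j),\qquad x_j=\pi_{j-1}(F_j\circ g_j^+),
\]
so that $Y_{j-1}=(1-p_j)y_j+x_j$. We start with the error made in one step, $\Delta_j=\E[e^{-Y_j}\mid\cF_{j-1}]-e^{-Y_{j-1}}$.

\begin{lemma}\label{lem:step}
With a constant $C$ that does not depend on $g$, we have
\[
-x_j^2-Cj^{-\alpha}x_j-Cj^\alpha\sigma_j\le\Delta_j\le C\sigma_j .
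\]
If $g_j$ is $R$-tame, then moreover $\Delta_j\ge-C_R\,\sigma_j(1-e^{-Y_{j-1}})$.
\end{lemma}
\begin{proof}
We drop the index $j$ from $\p_j,p_j,\sigma_j,x_j,y_j,\Delta_j$. If $y=\infty$ then $\Delta=0$, so assume that $y<\infty$. For $u\in[0,1]$ put
\[
\phi(u)=e^{-(1-u)y},\qquad X(u)=\pi_{j-1}\big(1-e^{-ug_j^+}\big).
\]
Below, expectations are taken over $\p$ only. We have $\E X(\p)=x$, and by \eqref{eq:dyn},
\[
\Delta=\E\big[\phi(\p)(1-X(\p))\big]-\phi(p)e^{-x}.
\]
Both $\phi$ and $X$ are non-decreasing, so $\E[\phi(\p)(1-X(\p))]\le\E[\phi(\p)](1-x)$. Treating $u\le\frac12$ and $u>\frac12$ separately, we see that $\phi(u)\le\phi(0)+u\phi'(0)+Cu^2$, uniformly in $y$. By convexity, $\E\phi(\p)\le\phi(p)+C\sigma$. This gives the upper bound.

For the lower bounds, use $\E\phi(\p)\ge\phi(p)\ge\phi(0)$ and $1-x\ge e^{-x}-x^2$ to get
\[
-\Delta\le\phi(p)x^2+\E\big[(\phi(\p)-\phi(0))X(\p)\big].
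\]
The difference $\phi(u)-\phi(0)$ is at most $uye^{-y/2}$ for $u\le\frac12$, and at most $y\wedge1$ for all $u$. In particular it is at most $2u$. The first lower bound now follows from $uX(u)\le j^{-\alpha}X(u)+j^\alpha u^2$.

If $g_j$ is $R$-tame, then $X(u)\le1\wedge Ruy$ and $x\le Rpy$. Both terms of the last display are then at most $C_R\,\sigma\,(y\wedge1)$, and $y\wedge1\le C(1-e^{-Y_{j-1}})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By Lemma~\ref{lem:step}, $\E[e^{-Y_n}\mid\cF_N]-e^{-Y_N}\le C\sum_{j>N}\sigma_j$. So it suffices to prove that $\E e^{-Y_n}\ge\E e^{-Y_N}-o(1)$ as $N\to\infty$, uniformly in $n$ and $g$. We show that, up to a suitable stopping time, each $x_j$ is polynomially small while the sum of the $x_j$ grows only logarithmically.

Apply Lemma~\ref{lem:tail} with a small $z$. We get $\epsilon\in(0,\alpha/4)$ and integers $\ell_j$ such that the event
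\[
\Omega_j=\big\{j^{-\alpha/4}\le\pi_{j-1}([\ell_j,\infty))\le j^{-\epsilon}\big\}\in\cF_{j-1}
\]
almost surely holds for all large $j$. Fix $L\ge1$ and let
\[
\tau=n\wedge\inf\{j\ge N:\ Y_j>L\text{ or }\Omega_{j+1}\text{ fails}\}.
\]
On $\{N<j\le\tau\}$ we have $y_j\le CL$. Since $g_j$ is non-decreasing, this gives $g_j(\ell_j)\le CLj^{\alpha/4}$. Therefore, on this event,
\begin{equation}\label{eq:xsmall}
x_j\le\pi_{j-1}([\ell_j,\infty))+p_jg_j(\ell_j)\le CLj^{-\epsilon}.
\end{equation}

Next we claim that, for all $J>N$,
\begin{equation}\label{eq:xsum}
\E\sum_{N<j\le J\wedge\tau}x_j\le CL\log J .
\end{equation}
Let $\tilde g_j(h)=hg_j(h)$ for $h\ge0$ and let $U_j=\pi_j(\tilde g_j)$. On $\{N<j\le\tau\}$, define
\[
U_j'=(1-\p_j)\pi_{j-1}(\tilde g_j)+h_j\big(1-e^{-\p_jg_j(h_j)}\big).
\]
Then $U'_j\le U_j$ by \eqref{eq:dyn}, and $U'_j\le H_j(y_j+1)\le CLH_j$. Moreover,
\[
\E[U'_j\mid\cF_{j-1}]=(1-p_j)\pi_{j-1}(\tilde g_j)+\sum_h\pi_{j-1}(\{h\})\,(h+1)F_j(g_j(h+1))=U_{j-1}+x_j .
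\]
So the left-hand side of \eqref{eq:xsum} equals $\E\sum_{N<j\le J\wedge\tau}(U'_j-U_{j-1})$. As $U'_j\le U_j$, this sum is at most $U'_{J\wedge\tau}\le CLH_J$ when it is not empty. The claim follows from \eqref{eq:first}.

By Lemma~\ref{lem:step} and \eqref{eq:xsmall}, we have $\Delta_j\ge-CLj^{-\epsilon}x_j-Cj^\alpha\sigma_j$ on $\{N<j\le\tau\}$. Summing over dyadic blocks with \eqref{eq:xsum}, we get
\[
\E e^{-Y_\tau}\ge\E e^{-Y_N}-CL^2N^{-\epsilon/2}-C\sum_{j>N}j^\alpha\sigma_j .
\]
Finally,
\[
\E e^{-Y_n}\ge\E\big[e^{-Y_\tau}\one_{\{\tau=n\}}\big]\ge\E e^{-Y_\tau}-e^{-L}-\P\Big(\bigcup_{j>N}\Omega_j^c\Big).
\]
We conclude by letting $N\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Waves}
A \emph{wave} is a solution $g=(g_j)_{j\ge1}$ with finite values. Its shift $g^+$ is also a wave. By Lemma~\ref{lem:step}, the process $e^{-\pi_j(g_j)}-C\sum_{i\le j}\sigma_i$ is a bounded supermartingale, so
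\[
Y(g):=\lim_{j\to\infty}\pi_j(g_j)\in[0,\infty]
\]
exists almost surely. For bounded random variables, we write $\xi_n\rightharpoonup\xi$ if $\E[\zeta\xi_n]\to\E[\zeta\xi]$ for every bounded random variable $\zeta$.

\begin{lemma}\label{lem:transfer}
Suppose that, as $n\to\infty$ along some sequence, $\cT_{j,n}\varphi_n\to g_j$ pointwise for every $j$, where $g$ is a wave. Then $e^{-\pi_n(\varphi_n)}\rightharpoonup e^{-Y(g)}$ along this sequence.
\end{lemma}
\begin{proof}
By density, we may assume that $|\zeta|\le1$ and that $\zeta$ is $\cF_{N_0}$-measurable for some $N_0$. For $N\ge N_0$, Proposition~\ref{prop:comp} gives $\limsup_n|\E[\zeta e^{-\pi_n(\varphi_n)}]-\E[\zeta e^{-\pi_N(g_N)}]|\le\varepsilon_N$. Let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:build}
Let $\lambda>0$.
\begin{enumerate}
\item To every wave $g$ we can associate a wave $g^\lambda$ such that $g^\lambda-\lambda g$ has constant sign, $Y(g^\lambda)=\lambda Y(g)$ and $(g^\lambda)^+=(g^+)^\lambda$.
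\item For every $z>0$ there is a wave $\psi$ such that $\psi_j(h)\le\lambda e^{zh}/C_j(z)$ and $Y(\psi)=\lambda M_\infty(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\varphi_n=\lambda g_n$. By \eqref{eq:conc}, $\cT_{j,n}\varphi_n$ is monotone in $n$ and lies between $g_j$ and $\lambda g_j$. We call its limit $g_j^\lambda$. For (ii), let $\varphi_n(h)=\lambda e^{zh}/C_n(z)$. Then $\cT_n\varphi_n\le\varphi_{n-1}$, so $\cT_{j,n}\varphi_n$ decreases to a limit $\psi_j\le\varphi_j$. In both cases the limit is a wave. As $\pi_n(\varphi_n)$ converges almost surely, Lemma~\ref{lem:transfer} identifies the associated random variable.
\end{proof}

\section{Critical waves}\label{sec:crit}

For two functions on $\Z$, we write $\varphi\succeq\psi$ if there is $s\in\Z\cup\{\pm\infty\}$ such that $\varphi(h)\le\psi(h)$ for $h<s$ and $\varphi(h)\ge\psi(h)$ for $h\ge s$. This relation passes to pointwise limits. Moreover,
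\begin{equation}\label{eq:steep}
\varphi\succeq\psi\quad\Longrightarrow\quad\cT_j\varphi\succeq\cT_j\psi .
\end{equation}
Indeed, $\cT_j\varphi(h)\le\cT_j\psi(h)$ for $h<s-1$, the reverse inequality holds for $h\ge s$, and either inequality is acceptable at $h=s-1$.

We call a wave $g$ \emph{critical} if it has the following three properties:
\begin{itemize}
\item there is $R$ such that every $g_j$ is $R$-tame;
\item $g_j\succeq\psi_j$ for every $j$ and every wave $\psi$;
\item $0<Y(g)<\infty$ almost surely.
\end{itemize}
Shifts of critical waves, in both directions, are critical. Let $k_n=\min\{k:\P(H_n<k)\ge\frac12\}$. Theorem~\ref{thm:main} will follow from the next three propositions.

\begin{proposition}\label{prop:exist}
Every sequence of integers $n\to\infty$ has a subsequence along which $g^{n,k_n}$ converges pointwise to a critical wave.
\end{proposition}

\begin{proposition}\label{prop:unique}
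There are a random variable $Z\in(0,\infty)$ and a constant $\rho\in[1,\infty)$ with the following property. For every critical wave $g$ there is a constant $c>0$ such that $Y(g(\cdot+x))=c\rho^xZ$ almost surely for all $x\in\Z$.
\end{proposition}

\begin{proposition}\label{prop:rho}
If $z$ is admissible, then $\rho\ge e^z$.
\end{proposition}

\subsection{A Harnack inequality: proof of Proposition~\ref{prop:exist}}
Let $\bW_j=\prod_{i=2}^j(1-p_i)^{-1}=e^{t_j+O(1)}$. The recursion can be rewritten as
\begin{equation}\label{eq:rec2}
\frac{g_{j-1}(h)}{\bW_{j-1}}=\frac{g_j(h)}{\bW_j}+\frac{F_j(g_j(h+1))}{\bW_{j-1}} .
\end{equation}
In particular $g_j^{n,k}$ is finite below $k$, and
\[
g_j^{n,k}(k-1)=\bW_j\Sigma_j,\qquad\text{where }\ \Sigma_j=\sum_{i=j}^{n-1}\frac1{\bW_i}\le n .
\]
We also set $\delta_N=\sup_{j>N}p_j/(1-p_j)$, which tends to $0$.

\begin{lemma}\label{lem:harnack}
Let $g=g^{n,k}$. Let $N\le n$ and $h\le k-2$ be such that $g_N(h)>0$, and put $m=k-1-h$. There is a random time $\tau\in(N,n)$ such that
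\begin{equation}\label{eq:harnack}
\log\Big(\frac{g_N(h-1)}{g_N(h)}+\delta_N\Big)\ge-1-\frac1m\Big(\E[\log\Sigma_\tau]+\log\frac{\bW_N}{g_N(h)}\Big)
\end{equation}
and, for all $n'\le n$ and $z>0$,
\begin{equation}\label{eq:early}
\P(\tau\le n')\le\frac{\max_{j\le n'}\bW_j\Sigma_j}{g_N(h)}\;e^{(e^z-1)t_{n'}-zm}.
\end{equation}
\end{lemma}
\begin{proof}
We use an auxiliary Markov chain, in the spirit of spinal decompositions \cite{Lyo}. Let $X_N=h$. If $X_{j-1}=x\le k-2$, the chain jumps to $X_j=x+1$ with probability
\[
Q_j=\frac{F_j(g_j(x+1))}{g_{j-1}(x)},
\]
and otherwise $X_j=x$. We stop it at the time $\tau$ when it reaches $k-1$. By construction $g_j(X_j)>0$ at all times. Since $g_n$ vanishes below $k$, we have $\tau<n$, and the chain makes exactly $m$ jumps.

Let $S_j=g_j(X_j-1)/g_j(X_j)\in[0,1]$. As $sF_j(u)\le F_j(su)$ for $s\le1$, we have, for $x\le k-2$,
\[
\E[S_j\mid X_{j-1}=x]\le\frac{(1-p_j)g_j(x-1)+F_j(g_j(x))}{g_{j-1}(x)}=\frac{g_{j-1}(x-1)}{g_{j-1}(x)} .
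\]
So $S$ is a supermartingale up to time $\tau$.

Now consider $\Gamma_j=g_j(X_j)/\bW_j$, which goes from $g_N(h)/\bW_N$ at time $N$ to $\Sigma_\tau$ at time $\tau$. If the chain jumps at time $j$, then $\Gamma_{j-1}/\Gamma_j\le S_j+\delta_N$, because $F_j(u)\le p_ju$. By optional stopping and Jensen's inequality, each of the $m$ jumps contributes at least $-\log(S_N+\delta_N)$ to $\E\log(\Gamma_\tau/\Gamma_N)$. If the chain does not jump at time $j$, then $\Gamma_j/\Gamma_{j-1}=1-Q_j$. The total contribution of these steps is
\[
\E\sum_{N<j\le\tau}(1-Q_j)\log(1-Q_j)\ge-\E\sum_{N<j\le\tau}Q_j=-m .
\]
This proves \eqref{eq:harnack}.

By telescoping, the probability of a given trajectory is at most $g_\tau(k-1)/g_N(h)$ times its probability for the walk that jumps at each time $j$ with probability $p_j$. Chernoff's bound for this walk gives \eqref{eq:early}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
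Extract a subsequence along which $g^{n,k_n}$ converges pointwise to some $g$ with values in $[0,\infty]$. By Lemma~\ref{lem:tail}, there is $c>0$ such that $k_n\ge c\log n$ for large $n$. We use $\Sigma_\tau\le n$ in \eqref{eq:harnack} and let $n\to\infty$. This gives
\[
g_N(h-1)\ge\big(e^{-1-1/c}-\delta_N\big)\,g_N(h)
\]
for all large $N$ and all $h$, the case $g_N(h)=0$ being trivial. So there are $R$ and $N_0$ such that $g_N\le g_N^+\le Rg_N$ for $N\ge N_0$.

By \eqref{eq:rec2}, whether $g_j(h)$ is finite does not depend on $j$. Hence $g$ is either finite everywhere or infinite everywhere. In the second case, Proposition~\ref{prop:comp} would give $\limsup_n\P(H_n<k_n)\le\varepsilon_N$ for all $N$, contrary to the definition of $k_n$. So $g$ is a wave, and every $g_j$ is $R$-tame because the operators $\cT_j$ preserve this property.

For any wave $\psi$ we have $g_n^{n,k_n}\succeq\psi_n$. By \eqref{eq:steep} and passage to the limit, $g_j\succeq\psi_j$ for all $j$.

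Finally, since $g_j^{n,k+x}=g_j^{n,k}(\cdot-x)$, Lemma~\ref{lem:transfer} shows that along our subsequence
\begin{equation}\label{eq:weak}
\one_{\{H_n<k_n+x\}}\rightharpoonup e^{-Y(g(\cdot-x))}\qquad\text{for all }x\in\Z .
\end{equation}
By the definition of $k_n$, we get $\E e^{-Y(g)}\ge\frac12\ge\E e^{-Y(g^+)}$. As $Y(g^+)\le RY(g)$, the variable $Y(g)$ is neither almost surely infinite nor almost surely zero. By Lemma~\ref{lem:01}, it belongs to $(0,\infty)$ almost surely.
\end{proof}

\subsection{Comparing waves: proofs of Propositions~\ref{prop:unique} and~\ref{prop:rho}}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $g$ and $\tilde g$ be critical and let $\lambda>0$. With the notation of Lemma~\ref{lem:build}, put
\[
d_j=\tilde g_j-\lambda g_j,\qquad r_j=|\lambda g_j-g_j^\lambda|+|\tilde g_j-\lambda\tilde g_j^{1/\lambda}| .
\]
Each of the two differences in $r_j$ has constant sign. Its integral against $\pi_j$ tends to $0$ by Lemma~\ref{lem:build}(i), and so does the integral of its shift. Hence $\pi_j(r_j)\to0$ and $\pi_j(r_j^+)\to0$ almost surely.

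Since $\tilde g_j\succeq g_j^\lambda$, there is $s_j$ such that $d_j\le r_j$ on $\{h<s_j\}$ and $d_j\ge-r_j$ on $\{h\ge s_j\}$. Since $g_j\succeq\tilde g_j^{1/\lambda}$, there is $s'_j$ such that $d_j\ge-r_j$ on $\{h<s'_j\}$ and $d_j\le r_j$ on $\{h\ge s'_j\}$. Thus $d_j\ge-r_j$ on the whole of $\Z$ if $s_j\le s_j'$, and $d_j\le r_j$ on the whole of $\Z$ otherwise.

This alternative is deterministic, and one of the two cases occurs for infinitely many $j$. Integrate the corresponding inequality and its shift against $\pi_j$, and let $j\to\infty$. We find that the two ratios
\[
Y(\tilde g)/Y(g)\qquad\text{and}\qquad Y(\tilde g^+)/Y(g^+)
\]
are either both almost surely at least $\lambda$, or both almost surely at most $\lambda$. As $\lambda$ is arbitrary, they are almost surely equal to one and the same constant.

Now fix a critical wave $g^*$, which exists by Proposition~\ref{prop:exist}. Let $Z=Y(g^*)$ and $\rho=Y(g^{*+})/Z$. By the above, $\rho$ is a constant, and every critical wave $g$ satisfies $Y(g)=cZ$ and $Y(g^+)=\rho Y(g)$ for some $c>0$. It remains to apply this to the shifts of $g$.
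\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
Let $g=g^*$ and let $x\ge0$ be an integer. We apply the last part of Lemma~\ref{lem:step} to the wave $g(\cdot-x)$. It gives $\E[1-e^{-Y_j}]\le(1+C_R\sigma_j)\E[1-e^{-Y_{j-1}}]$, where $Y_1=g_1(-x)$ and $Y_j\to\rho^{-x}Z$. Therefore, with $C$ independent of $x$,
\[
\rho^{-x}\,\E[1-e^{-Z}]\le\E\big[1-e^{-\rho^{-x}Z}\big]\le Cg_1(-x).
\]
Since $g_{i-1}\le(1+Rp_i)g_i$, for each $j$ there is $c_j>0$ such that $g_j(-x)\ge c_j\rho^{-x}$ for all $x\ge0$.

Suppose that $\rho<e^z$. Let $\lambda>0$ and let $\psi$ be the wave of Lemma~\ref{lem:build}(ii). For each $j$, we have $g_j(-x)>\psi_j(-x)$ for all large $x$. As $g_j\succeq\psi_j$, this forces $g_j\ge\psi_j$ on $\Z$. Hence $Z\ge\lambda M_\infty(z)$ for every $\lambda$. This is impossible, because $Z<\infty$ and $M_\infty(z)>0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:theta}}

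\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vartheta=\log\rho$, which is positive by Lemma~\ref{lem:adm} and Proposition~\ref{prop:rho}. By \eqref{eq:weak} and Proposition~\ref{prop:unique}, every subsequence has a further subsequence along which, for some $c\in(0,\infty)$,
\begin{equation}\label{eq:weak2}
\one_{\{H_n\le k_n-1+x\}}\rightharpoonup\exp(-cZe^{-\vartheta x})\qquad\text{for all }x\in\Z .
\end{equation}
In particular $\P(H_n<k_n)$ stays away from $0$ and $1$ for large $n$. We can thus define $m_n$ by
\[
\P(H_n<k_n)=\E\exp\big(-Ze^{-\vartheta(k_n-1-m_n)}\big),
\]
and $k_n-m_n$ is bounded. Along a subsequence as in \eqref{eq:weak2}, the case $x=0$ shows that $e^{-\vartheta(k_n-1-m_n)}\to c$. So the difference in \eqref{eq:main} tends to $0$ for $k=k_n-1+x$, for each fixed $x$. Both of its terms are non-decreasing in $x$ and take values in $[0,\P(E)]$. The second one tends to $0$ as $x\to-\infty$ and to $\P(E)$ as $x\to\infty$, uniformly in $n$. The convergence is therefore uniform in $k$.
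\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Lemmas~\ref{lem:adm} and~\ref{lem:tail} give $\liminf H_n/\log n\ge v$ almost surely. By \eqref{eq:first} with $z=\theta$, we have $\P(H_n\ge(v+\epsilon)\log n)\le n^{-\theta\epsilon+o(1)}$. The Borel--Cantelli lemma along powers of $2$ gives the matching upper bound. Hence $k_n\sim m_n\sim v\log n$.

By Proposition~\ref{prop:rho} we have $\vartheta\ge\theta$. For the converse, let $g$ be a critical wave obtained as a limit of $g^{n,k_n}$. Fix $N$ and $h$ with $g_N(h)>0$, and apply Lemma~\ref{lem:harnack} to $g^{n,k_n}$, so that $m\sim v\log n$. We claim that
\begin{equation}\label{eq:claim}
\E[\log\Sigma_\tau]\le(1-\gamma+o(1))\log n .
\end{equation}
Recall that $\bW_i=i^{\gamma+o(1)}$. If $\gamma\le1$, the claim follows from $\Sigma_\tau\le\Sigma_1=n^{1-\gamma+o(1)}$. If $\gamma>1$, then $\Sigma_j\le j^{1-\gamma+o(1)}$ as $j\to\infty$, uniformly in $n$, and in particular $\Sigma_\tau$ is bounded. Using \eqref{eq:early} with $z=\theta$, we get for every $\epsilon\in(0,1)$
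\[
\P(\tau\le n^{1-\epsilon})\le n^{(1-\epsilon)(1+\gamma(e^\theta-1))-\theta v+o(1)}=n^{-\epsilon\theta v+o(1)}\longrightarrow0 .
\]
The claim follows in this case too.

Since $1+(1-\gamma)/v=\theta$, inequalities \eqref{eq:harnack} and \eqref{eq:claim} give $g_N(h-1)\ge(e^{-\theta}-\delta_N)g_N(h)$ for all $N$ and $h$. Hence $Y(g)\ge e^{-\theta}Y(g^+)$, that is, $\vartheta\le\theta$.
\end{proof}

\section{Regular weights}\label{sec:reg}

In this section we assume \eqref{R} and prove Theorem~\ref{thm:reg}, by comparing $g^{n,k}$ with the solution of an autonomous equation.

Let us first check \eqref{P}. Dividing by $x$ and letting $x\to0$ in \eqref{R} gives $\sum_{i\le n}ip_i=\gamma n+O(n^{1-\alpha})$. By summation by parts, $t_n=\gamma\log n+\mathrm{cst}+O(n^{-\alpha})$. Next, $u-1+e^{-u}\ge u^2/3$ on $[0,1]$, and $\gamma x-\Phi(x)=O(x^{1+\alpha})$. Using \eqref{R} with $x=1/n$, we obtain
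\[
\frac13\sum_{i=2}^n\frac{i^2\sigma_i}{n^2}\le\frac1n\sum_{i=2}^nip_i-\sum_{i=2}^nF_i(i/n)=O(n^{-\alpha}).
\]
So $\sum_{i\ge n}\sigma_i=O(n^{-\alpha})$. Thus \eqref{P} holds, with exponent $\alpha/2$, and $\bW_n=\mathrm{cst}\cdot n^\gamma(1+O(n^{-\alpha}))$.

\paragraph{The autonomous equation.}
Set $\Phi(\infty)=1$. For integers $m\ge0$, define $G(T,m)=0$ if $T<0$ and, if $T\ge0$,
\[
G(T,0)=\infty,\qquad G(T,m)=\int_0^Te^{(1-\gamma)s}\,\Phi\big(G(T-s,m-1)\big)\,\mathrm ds\quad(m\ge1).
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:homog}
There is a sequence $\eta_N\to0$ such that, for $N$ large enough, all $n\ge N$ and all $h<k$,
\[
e^{-\eta_N}N\,G\big(\log\tfrac nN-\eta_N,k-h\big)-\tfrac1N\le g_N^{n,k}(h)\le e^{\eta_N}N\,G\big(\log\tfrac nN+\eta_N,k-h\big)+\tfrac1N .
\]
\end{lemma}

Consider the branching random walk in which every individual draws its own copy of $V$, and then has children whose displacements form a Poisson process of intensity $\gamma Ve^{(1-\gamma)s}\mathrm ds$ on $(0,\infty)$. Let $B_m$ be the minimal position in generation $m$. By induction on $m$, we have $\P(B_m\le T)=\Phi(G(T,m))$.

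We use the following result of A\"id\'ekon \cite[Theorem~1.1 and Proposition~1.3]{Aid}. Take a supercritical non-lattice branching random walk, possibly with infinite offspring, and denote by $(\xi_i)$ the displacements in the first generation. Let $X=\sum e^{-\xi_i}$ and $\tilde X=\sum(\xi_i)_+e^{-\xi_i}$. Assume that $\E X=1$ and $\E\sum\xi_ie^{-\xi_i}=0$, and that $\sum\xi_i^2e^{-\xi_i}$, $X\log_+^2X$ and $\tilde X\log_+\tilde X$ are integrable. Then the probability that the minimum in generation $m$ is smaller than $\frac32\log m+x$ converges to $\chi(x)$, where $\chi$ is continuous and non-decreasing, and $\chi(-z)\sim C^*ze^{-z}$ as $z\to\infty$ for some $C^*>0$.

We apply this after replacing each displacement $s$ by $\xi=\theta vs-\theta$. The mean number of children is $\gamma/(\gamma-1)$ if $\gamma>1$, and infinite otherwise. We have $e^{-\xi}\gamma e^{(1-\gamma)s}=ve^{-vs}$, which gives the three conditions on $\E X$, $\E\sum\xi_ie^{-\xi_i}$ and $\E\sum\xi_i^2e^{-\xi_i}$. Given $V$, the variables $X$ and $\tilde X$ are compound Poisson with bounded summands and with mean proportional to $V$. So they have a moment of order $1+\alpha$. We obtain, as $m\to\infty$,
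\begin{equation}\label{eq:aid}
\Phi(G(T,m))\longrightarrow\chi(x)\qquad\text{whenever}\qquad\theta vT-\theta m-\tfrac32\log m\longrightarrow x .
\end{equation}
Let us fix $N$ and $h$, and take $m=k-h$ and $T=\log(n/N)\pm\eta_N$, with $k-b_n$ bounded. Then, as $n\to\infty$,
\begin{equation}\label{eq:arg}
\theta vT-\theta m-\tfrac32\log m=-\theta(v\log N-h)-\theta(k-b_n)-\tfrac32\log v\pm\theta v\eta_N+o(1).
\end{equation}

\begin{lemma}\label{lem:front}
Let $\kappa=C^*\theta\gamma^{-1}v^{-3/2}$ and
\[
d_N(h)=N^{-\gamma(e^\theta-1)}(v\log N-h)_+e^{\theta h},\qquad\bar h_N=v\log N-\theta^{-1}\log\log N .
\]
For every $A>0$ there are a sequence $\eta'_N\to0$ and integers $n_*(N)$ such that, for $N$ large enough, $n\ge n_*(N)$, $|k-b_n|\le A$ and $0\le h\le\bar h_N$,
\[
\big|g_N^{n,k}(h)-\kappa e^{-\theta(k-b_n)}d_N(h)\big|\le\eta'_Nd_N(h)+1/N .
\]
\end{lemma}
\begin{proof}
Combine Lemma~\ref{lem:homog} with \eqref{eq:aid} and \eqref{eq:arg}. As $N\to\infty$, the right-hand side of \eqref{eq:arg} tends to $-\infty$, uniformly in $h\le\bar h_N$. It remains to use that $\chi(-z)\sim C^*ze^{-z}$, that $\Phi(x)\sim\gamma x$ as $x\to0$, and that $N^{1-\theta v}=N^{-\gamma(e^\theta-1)}$.
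\end{proof}

Note that $D_N=\pi_N(d_N)$. If $H_N-b_N$ is tight, then $\P(H_N\le\bar h_N)\to1$, and the lemma gives
\begin{equation}\label{eq:DN}
\sup_{n\ge n_*(N)}\ \sup_{|k-b_n|\le A}\ \E\Big|e^{-\pi_N(g_N^{n,k})}-\exp\big(-\kappa e^{-\theta(k-b_n)}D_N\big)\Big|\underset{N\to\infty}\longrightarrow0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We first prove that $H_n-b_n$ is tight. Fix a large $N$. By Lemma~\ref{lem:homog}, \eqref{eq:aid} and \eqref{eq:arg}, for each $h\in\{0,\dots,N\}$,
\[
\limsup_{y\to\infty}\limsup_{n\to\infty}g_N^{n,\lceil b_n+y\rceil}(h)\le\frac1N,\qquad\liminf_{y\to\infty}\liminf_{n\to\infty}g_N^{n,\lceil b_n-y\rceil}(h)\ge e^{-\eta_N}\frac{N\chi(\infty)}\gamma-\frac1N .
\]
Since $\chi(\infty)>0$, tightness follows from Proposition~\ref{prop:comp} by letting $N\to\infty$. Hence \eqref{eq:DN} holds, and $m_n-b_n$ is bounded, where $m_n$, $\vartheta$ and $Z$ are given by Theorem~\ref{thm:main}.

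Let $\mu$ be a limit point of $m_n-b_n$. Take a subsequence along which $m_n-b_n\to\mu$ and $\lceil b_n\rceil-b_n\to y_0$. Let $y\in y_0+\Z$, and choose $k=k(n)$ such that $k-b_n\to y$. By Theorem~\ref{thm:main},
\[
\one_{\{H_n<k\}}\rightharpoonup\Xi_y:=\exp\big(-Ze^{-\vartheta(y-1-\mu)}\big).
\]
By Proposition~\ref{prop:comp}, \eqref{eq:DN} and the weak lower semicontinuity of the $L^1$ norm,
\[
\E\Big|\E[\Xi_y\mid\cF_N]-\exp\big(-\kappa e^{-\theta y}D_N\big)\Big|\underset{N\to\infty}\longrightarrow0 .
\]
As $\E[\Xi_y\mid\cF_N]\to\Xi_y$, we deduce that $\kappa e^{-\theta y}D_N\to Ze^{-\vartheta(y-1-\mu)}$ in probability. So $D_N$ has a limit $D_\infty\in(0,\infty)$. Comparing two values of $y$ gives $\vartheta=\theta$, and then $\kappa D_\infty=Ze^{\theta(1+\mu)}$. This determines $\mu$, so $m_n-b_n\to\mu$. The theorem follows, with $\kappa_*=\kappa e^{-\theta}$.
\end{proof}

\section{Examples and counterexamples}\label{sec:ex}

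\subsection{Checking the assumptions}

\paragraph{Preferential attachment trees.}
For the PAT we have
\[
p_n=\frac{a_n}{A_n+n-1},\qquad\sigma_n=p_n\,\frac{a_n+1}{A_n+n}.
\]
Suppose that $A_n=cn+O(n^{1-\epsilon})$ with $c>0$ and $\epsilon\in(0,1)$. Then $t_n\sim\gamma\log n$ with $\gamma=c/(c+1)$, by summation by parts, and $\sigma_n=O(p_nn^{-\epsilon})$. So \eqref{P} holds. By H\"older's inequality, $\E[\p_n^p]\le p_n^{2-p}\sigma_n^{p-1}\le C(1+a_n^p)n^{-p}$ for $p\in(1,2]$. So \eqref{Pg} holds if moreover $\sum_{i=2}^na_i^p\le n^{1+o(1)}$ for some such $p$.

\paragraph{Equidistributed sequences.}
Let $\mathsf s\ge0$ be a random variable with mean $c>0$ and a moment of order $1+\epsilon$. We say that a non-negative sequence $(s_i)$ is \emph{equidistributed} with the law of $\mathsf s$ if, for some $\alpha\in(0,1)$ and uniformly in $x>0$,
\[
\sum_{i\le n}(1-e^{-xs_i})=n\,\E[1-e^{-x\mathsf s}]+O\big(n^{1-\alpha}(x\wedge1)\big).
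\]
This implies $\sum_{i\le n}s_i=cn+O(n^{1-\alpha})$. Non-zero periodic sequences are equidistributed.

A sequence of i.i.d.\ copies of $\mathsf s$ is almost surely equidistributed. To see this, let $e_n(u)$ be the absolute difference between the empirical and the true distribution function at $u$. The error term is at most $n\min(\sup e_n,\,x\int e_n)$. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\sup e_n=O(n^{-1/3})$ almost surely. Cutting the integral at $u=n^{1/6}$ and using the law of large numbers for $s_i^{1+\epsilon}$, we get $\int e_n=O(n^{-1/6}+n^{-\epsilon/6})$.

Equidistributed sequences give two families of models that satisfy \eqref{R}. In both cases we use that $1-e^{-\lambda u}$ lies between $1-e^{-u}$ and $\lambda(1-e^{-u})$. We also use that relative errors $O(i^{-\epsilon})$ on the terms of the sum in \eqref{R} add up to $O(n^{1-\epsilon}(x\wedge1))$.
\begin{itemize}
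\item Let $w_n=n^{\gamma-1}s_n$, with $s_1>0$. Then $ip_i=\gamma c^{-1}s_i(1+O(i^{-\epsilon}))$ for some $\epsilon>0$. So \eqref{R} holds with $V=\mathsf s/c$.
\item Consider the PAT with $a_n=s_n$ for $n\ge2$. Let $\mathsf S_i$ have distribution $\mathrm{Gamma}(A_i+i-1)$ and be independent of $\p_i$. Then $\p_i\mathsf S_i$ has distribution $\mathrm{Gamma}(a_i)$, and $\E|\mathsf S_i/((c+1)i)-1|=O(i^{-\epsilon})$ for some $\epsilon>0$. Hence
\[
F_i(ix)=\Big(1-\big(1+\tfrac x{c+1}\big)^{-a_i}\Big)\big(1+O(i^{-\epsilon})\big).
\]
So \eqref{R} holds with $\gamma=c/(c+1)$, where $cV$ is a Gamma variable with random parameter $\mathsf s$.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:counter}}

\paragraph{Point (i).}
Let $w_{i^2}=2i-1$ and let all other weights be $0$. Then $W_n=n+O(\sqrt n)$. The vertices whose label is a square form a WRT with weights $(2i-1)_{i\ge1}$, which satisfy \eqref{Pg} with $\gamma=2$. All other vertices are leaves. By Theorem~\ref{thm:theta}, $H_n/\log n\to e^{\theta(2)}$, and $\theta(2)<1$ because $f_2(1)=-1$. If $j$ is not a square, then $\cT_j$ is the identity on finite functions. So the two models have the same critical waves up to relabelling, and $\vartheta=\theta(2)$.

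\paragraph{Point (ii).}
Let $i_1=1$ and $i_{l+1}=i_l+\lceil e^{\sqrt{\log i_l}}\rceil$. Let $w_{i_l}=i_{l+1}-i_l$ and let all other weights be $0$. Then $w_n\le n^{o(1)}$ and $|W_n-n|\le n^{o(1)}$, so $(\square_1^2)$ holds. Only $O(ne^{-\sqrt{\log n}})$ vertices of $\ttT_n$ have positive weight, and the others are leaves. Since $\E[e^{h_i}]=O(n^{e-1})$ for $i\le n$, we get $\E[e^{H_n}]=O(n^ee^{-\sqrt{\log n}})$. The bound on $m_n$ follows from Markov's inequality.

\paragraph{Point (iii).}
We alternate between the constant sequence $\boldsymbol w^0=(1,1,\dots)$ and the sequence $\boldsymbol w^1=(9,0,\dots,0,9,0,\dots)$ of period $9$. Both satisfy \eqref{R} with $\gamma=1$, so that $\theta=1$. We index the objects of Section~\ref{sec:reg} by $0$ or $1$ accordingly. For finite $x$ we have $\Phi_1(x)=\frac19\Phi_0(9x)$. By induction, $G_1(T,m)\le\frac19G_0(T,m-1)$ for all $m\ge1$. By \eqref{eq:aid} this gives $\kappa_1\le\frac e9\kappa_0$, and hence $e\kappa_1\le\kappa_0$.

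Choose multiples of $9$, say $0=n_0<n_1<n_2<\dots$, and integers $\hat k_r$ such that $\hat k_r-b_{n_r}\to0$. We also require $n_{r+1}\ge n_*(n_r)$ for $r\ge1$, for both sequences, with $A=2$ in Lemma~\ref{lem:front}. For $n_r<i\le n_{r+1}$, let $w_i=w_i^0$ if $r$ is even and $w_i=w_i^1$ if $r$ is odd.

Then $W_n=n+O(1)$, and $H_n-b_n$ is tight by \eqref{eq:PS}. So for $N=n_r$, the estimate \eqref{eq:DN} holds for this tree, with the functions $g_N^{n,k}$ and the constant $\kappa$ of either $\boldsymbol w^0$ or $\boldsymbol w^1$. Moreover, for $n_r<j\le n_{r+1}$, the operator $\cT_j$ is that of the sequence in use. Write $\Lambda_r(\lambda)=\E[e^{-\lambda D_{n_r}}]$ and let $r\to\infty$ along even integers. We apply Proposition~\ref{prop:comp} and \eqref{eq:DN} three times.
\begin{itemize}
\item On $[n_r,n_{r+1}]$, the solution of $\boldsymbol w^0$ with $(n,k)=(n_{r+1},\hat k_{r+1})$ gives $\P(H_{n_{r+1}}<\hat k_{r+1})=\Lambda_r(\kappa_0)+o(1)$.
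\item On the same interval, the solution of $\boldsymbol w^0$ with $(n,k)=(n_{r+2},\hat k_{r+2})$ gives $\Lambda_{r+1}(\kappa_0)=\Lambda_r(\kappa_0)+o(1)$.
\item On $[n_{r+1},n_{r+2}]$, the solution of $\boldsymbol w^1$ with $(n,k)=(n_{r+2},\hat k_{r+2}-1)$ gives $\P(H_{n_{r+2}}<\hat k_{r+2}-1)=\Lambda_{r+1}(e\kappa_1)+o(1)$.
\end{itemize}
Since $e\kappa_1\le\kappa_0$, it follows that
\[
\P\big(H_{n_{r+2}}\le\hat k_{r+2}-2\big)\ge\P\big(H_{n_{r+1}}\le\hat k_{r+1}-1\big)-o(1).
\]
If \eqref{eq:main} held with $m_n=b_n$, we would get $\E\exp(-Ze^{2\vartheta})\ge\E\exp(-Ze^{\vartheta})$. This is impossible for $\vartheta>0$ and $Z\in(0,\infty)$.\qed

\appendix
\section{Proof of Lemma~\ref{lem:homog}}\label{app}

Let $\omega_i$ be the constant multiple of $\bW_i$ such that $\omega_i=i^\gamma(1+O(i^{-\alpha}))$. For $\varphi:[1,\infty)\to[0,\infty]$ with bounded support and $s\ge1$, define
\[
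\cD\varphi(s)=\sum_{i>s}\frac{F_i(\omega_i\varphi(i))}{\omega_{i-1}},\qquad\cC\varphi(s)=\int_s^\infty u^{-\gamma}\Phi\big(u^{\gamma-1}\varphi(u)\big)\,\mathrm du,\qquad\cL\varphi(s)=\sum_{i>s}\frac{p_i\,\varphi(i)}{1-p_i}.
\]
For $\nu>0$, let $\varphi_m^\nu(s)=s^{1-\gamma}G(\log(\nu/s),m)$. Then $\varphi^\nu_m=\cC\varphi^\nu_{m-1}$ for $m\ge1$. Each $\varphi_m^\nu$ is non-increasing in $s$ and non-decreasing in $\nu$. By \eqref{eq:rec2}, for $h<k$,
\begin{equation}\label{eq:gen}
g_N^{n,k}(h)=\omega_N\,\big(\cD^{k-h}\varphi_0^n\big)(N).
\end{equation}

\paragraph{One generation.}
Let $L$ be large and let $\delta=L^{-\alpha/2}$. Note that $\Phi(x)$ is of the same order as $x\wedge1$, and that \eqref{R} holds trivially for $x=\infty$. By \eqref{R} and concavity, for $b\ge L/2$ and $y\in[0,\infty]$, the two quantities
\[
\sum_{b<i\le be^\delta}\frac{F_i(\omega_iy)}{\omega_{i-1}}\qquad\text{and}\qquad\int_b^{be^\delta}u^{-\gamma}\Phi(u^{\gamma-1}y)\,\mathrm du
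\]
are both equal to $e^{O(\delta)}\,\delta\,b^{1-\gamma}\Phi(b^{\gamma-1}y)$. This last expression changes by a factor $e^{O(\delta)}$ when $b$ is multiplied by $e^{\pm\delta}$.

Let $\varphi$ be non-increasing and let $s\ge L$. Cut $(s,\infty)$ into the blocks $(se^{l\delta},se^{(l+1)\delta}]$, and compare the sum over each block with the integrals over the two adjacent blocks. This gives
\[
e^{-C\delta}\,\cC\varphi(se^\delta)\le\cD\varphi(s)\le e^{C\delta}\,\cC\varphi(se^{-\delta}).
\]
We apply this to $\varphi_{m-1}^\nu$ and use the identity $\varphi_m^\nu(se^{\mp\delta})=e^{\pm(\gamma-1)\delta}\varphi_m^{\nu e^{\pm\delta}}(s)$. We get
\begin{equation}\label{eq:onegen}
e^{-C\delta}\varphi_m^{\nu e^{-\delta}}(s)-CL\one_{\{s<L\}}\le\cD\varphi^\nu_{m-1}(s)\le e^{C\delta}\varphi_m^{\nu e^\delta}(s)+CL\one_{\{s<L\}}
\end{equation}
for $s\ge L$. This extends to all $s\ge1$. Indeed, $\cD\varphi^\nu_{m-1}$ and $\varphi_m^{\nu e^{\pm\delta}}$ are non-increasing, and they vary by at most $CL$ on $[1,L]$ because $F_i\le1$ and $\Phi\le1$.

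\paragraph{Iteration.}
The operator $\cD$ is order preserving. For $\lambda\ge1$ and finite $\psi\ge0$, concavity gives
\[
\cD(\lambda\varphi)\le\lambda\cD\varphi,\qquad\cD(\varphi+\psi)\le\cD\varphi+\cL\psi .
\]
These properties allow us to iterate both inequalities of \eqref{eq:onegen}. To estimate $\cD^m\varphi_0^n$, we use $L=L_r:=\max(N,r^{4/\alpha})$ for the application of $\cD$ that is followed by $r$ further ones. With $\eta=\sum_{r\ge0}L_r^{-\alpha/2}=O(N^{-\alpha/4})$, we obtain, for all $m\ge1$,
\[
e^{-C\eta}\varphi_m^{ne^{-\eta}}(N)-\mathcal E\le\cD^m\varphi_0^n(N)\le e^{C\eta}\varphi_m^{ne^\eta}(N)+\mathcal E,\qquad\text{where }\ \mathcal E=C\sum_{r\ge0}L_r\,\big(\cL^r\one_{[1,L_r)}\big)(N).
\]
The terms of $\mathcal E$ with $L_r=N$ vanish. For the others,
\[
\big(\cL^r\one_{[1,L_r)}\big)(N)\le\frac1{r!}\Big(\sum_{2\le i<L_r}\frac{p_i}{1-p_i}\Big)^r\le\frac{(C\log r)^r}{r!}.
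\]
Therefore $\mathcal E\le C\sum_{r>N^{\alpha/4}}r^{4/\alpha}(C\log r)^r/r!$, which decays faster than any power of $N$. The lemma follows from \eqref{eq:gen}, since $\omega_N\varphi^\nu_m(N)=(1+O(N^{-\alpha}))\,N\,G(\log(\nu/N),m)$.\qed

\end{document}
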